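\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}

\title{Short Proofs for Semi-regular Relative Difference Sets\\ in Groups of Order $2p^2$ and $4p^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an odd prime $p$, Feng and Xiang showed that no group contains a
$(2p,p,2p,2)$ relative difference set, and that $\Z_2^2\times\Z_3^2$ is the
only abelian group containing one with parameters $(4p,p,4p,4)$. They also
found non-abelian $(4q,q,4q,4)$ relative difference sets for all prime powers
$q\equiv1\pmod 4$ with $q>9$. We give short proofs of all three theorems. Both
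non-existence results are derived from one lemma on lowest-degree terms in
$\F_p[\Z_p^2]$. This makes the list of groups of order $2p^2$, the
classification of bent functions on $\Z_p$, and the separate computations for
$p=5$ and $p=7$ unnecessary. The construction is verified by counting, without
Gauss sums or Weil's bound.
\end{abstract}

\section{Introduction}

Let $N$ be a subgroup of order $n$ and index $m$ in a finite group $G$; it need
not be normal. We identify each subset of $G$ with the sum of its elements in
$\Z[G]$, and write $X^{(-1)}$ for the image of $X\in\Z[G]$ under
$g\mapsto g^{-1}$. An $(m,n,k,\lambda)$ \emph{relative difference set} (RDS)
with \emph{forbidden subgroup} $N$ is a $k$-subset $R$ of $G$ for which
\begin{equation}\label{rds}
RR^{(-1)}=k+\lambda(G-N).
\end{equation}
We are concerned with the \emph{semi-regular} case $m=k=\lambda n$. By Fourier
inversion, an element of the integral group ring of an abelian group $H$ is
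determined by its character values. In particular, it is an integer multiple of
$H$ if every non-principal character vanishes on it.

Abelian semi-regular RDS give rise to mutually unbiased bases. This led Feng and
Xiang \cite{FX} to examine the parameters $(2p,p,2p,2)$ and $(4p,p,4p,4)$, and
to prove the results that appear below as Theorems~\ref{construction},
\ref{two} and~\ref{four}. For $(2p,p,2p,2)$ they treat five pairs $(G,N)$ in
turn. Three of these need a lemma on cyclotomic integers of modulus $\sqrt{2p}$
and then a further argument for $p=7$. For $(4p,p,4p,4)$ in
$\Z_2^2\times\Z_p^2$ they sort the character values into three types and
exclude each one. The last type needs the theorem that bent functions on $\Z_p$
are quadratic, followed by a computation for $p=5$. Their construction is
verified with Gauss sums and Weil's bound.

Later non-existence results include those of Feng \cite{Feng} for
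$(\lambda p,p,\lambda p,\lambda)$ RDS with $p\nmid\lambda$, and those of
Hiramine \cite{Hir10} and of Leung, Schmidt and Zhang \cite{LSZ} for abelian
groups with more general forbidden subgroups. Our purpose is to prove the three
original theorems, in full, by simpler means. Section~2 deals with the
construction. In Section~3 we split a putative RDS into two halves and show that
one half lies in a high power of the augmentation ideal modulo $p$. This settles
$\lambda=2$ for all pairs $(G,N)$ at once. Section~4 applies the same lemma to
$\lambda=4$.

Several ingredients are borrowed. From \cite{FX} we take the sets of Section~2,
the decomposition of $R$ along cosets, and the ideas of recognizing quotients of
character values as roots of unity and of reducing modulo $2$. Degree arguments
modulo $p$ come from the study of planar functions by Gluck \cite{Gluck} and by
R\'onyai and Sz\H{o}nyi \cite{RS}. The group algebra approach of Hiramine
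\cite{Hir92} and Feng \cite{Feng} is the closest precedent for our method that
we know. (Our account of \cite{Feng} and \cite{LSZ} rests on their abstracts,
and we claim no priority for individual steps that may also occur there.)
Schmidt \cite{Sch} has recently applied a related leading-term argument, for one
character at a time, to Hadamard difference sets in groups of order $4p^2$.

We now collect the preliminaries for Sections~3 and~4. Throughout, $p$ is an odd
prime, $\zeta$ is a primitive complex $p$th root of unity, and
\[
h=(p-1)/2,\qquad \pi=\zeta-1.
\]
We need only the following textbook facts about $\Z[\zeta]$, the ring of
integers of $\Q(\zeta)$; see \cite[Chapters 1 and 2]{Was}. It has the $\Z$-basis
$\zeta,\dots,\zeta^{p-1}$. We have $(p)=(\pi)^{2h}$, $(\bar\pi)=(\pi)$ and
$\Z[\zeta]/(\pi)=\F_p$. The ideal $(2)$ is a product of distinct prime ideals.
Every element of modulus $1$ has the form $\pm\zeta^e$ (Kronecker).

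The telescoping argument in the next lemma is known; compare
\cite[Lemma~1.3]{FX}.

\begin{Lemma}\label{sylow}
Let $G=H\rtimes K$, where $|H|=p^2$ and $|K|=\lambda$ is prime to $p$. Let
$R=\sum_{k\in K}R_kk$, with $R_k\subseteq H$, be a
$(\lambda p,p,\lambda p,\lambda)$ RDS relative to $N$. Then $N\le H$, each $R_k$
is a transversal of $N$ in $H$, and $H\cong\Z_p^2$.
\end{Lemma}

\begin{proof}
As $H$ is the only Sylow $p$-subgroup, it contains $N$. Each $R_k$ meets each
coset of $N$ at most once and $\sum_k|R_k|=\lambda p$, so each $R_k$ is a
transversal. Suppose that $H=\Z_{p^2}$, written additively. Add up all
differences $r-r'\in 1+N$ with $r,r'$ in the same $R_k$. Each element of $R_k$
occurs once as $r$ and once as $r'$, so the sum is $0$. By \eqref{rds} it is
also $\lambda\sum_{t=0}^{p-1}(1+pt)=\lambda p$, which is nonzero in $\Z_{p^2}$.
\end{proof}

In this situation we write $H=\langle a\rangle\times\langle b\rangle$ with
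$N=\langle b\rangle$, and put $U=a-1$, $V=b-1$. Then
\[
\F_p[H]=\F_p[U,V]/(U^p,V^p),\qquad N=V^{p-1},\qquad H=U^{p-1}V^{p-1}.
\]
Let $I=(U,V)$ be the augmentation ideal of $\F_p[H]$. For $X\in\Z[H]$, the
statement $X\in I^d$ refers to the reduction of $X$ modulo $p$. If $d<p$, then
$I^d/I^{d+1}$ is the space of forms of degree $d$ in the polynomial ring
$\F_p[U,V]$. We write $[X]_d$ for the form, possibly zero, determined by
$X\in I^d$. These forms multiply as polynomials as long as the total degree is
less than $p$.

Since $a^ib^j-1\equiv iU+jV\pmod{I^2}$, an automorphism of $H$ acts on forms by
an invertible linear substitution. For example, $[X^{(-1)}]_d=(-1)^d[X]_d$.

A character $\chi$ of $H$ maps $U$ and $V$ into $(\pi)$. As $p\in(\pi)^{2h}$, it
follows that
\begin{equation}\label{divides}
\pi^d\mid\chi(X)\qquad(X\in I^d,\ d\le 2h).
\end{equation}
For $u\in\F_p$, define $\chi_u$ by $\chi_u(a)=\zeta^u$ and $\chi_u(b)=\zeta$.
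From $\zeta^u-1\equiv u\pi\pmod{\pi^2}$ we get, more precisely,
\begin{equation}\label{evaluate}
\chi_u(X)\equiv[X]_d(u,1)\,\pi^d\pmod{\pi^{d+1}}\qquad(X\in I^d,\ d<2h).
\end{equation}

\section{Construction of non-abelian $(4q,q,4q,4)$ RDS by counting}

Let $q\equiv1\pmod4$ be a prime power, and let $\eta$ be the quadratic character
of $\F_q$, with $\eta(0)=0$. In place of Weil's bound we use the familiar
pigeonhole argument that bounds the cliques of a Paley graph.

\begin{Lemma}\label{fourth}
If $q>9$, then $z^4-w^4$ is a nonsquare for some $z,w\in\F_q$.
\end{Lemma}

\begin{proof}
The set $S$ of fourth powers, including $0$, has $(q+3)/4$ elements, so
$|S|^2-q=(q-1)(q-9)/16>0$. Fix a nonsquare $\nu$. There are distinct pairs
$(\alpha,\beta),(\alpha',\beta')\in S\times S$ with
$\alpha+\nu\beta=\alpha'+\nu\beta'$. Then
$\alpha-\alpha'=\nu(\beta'-\beta)\ne0$, so one of $\alpha-\alpha'$ and
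$\beta'-\beta$ is a nonsquare.
\end{proof}

In this section only, $H=\F_q\times\F_q$ and $N=\{0\}\times\F_q$. For $s\ne0$
let $P_s=\{(y,y^2/s):y\in\F_q\}$. The coefficient of $(u,v)$ in $P_sP_t^{(-1)}$
is the number of solutions $y$ of $y^2/s-(y-u)^2/t=v$, that is, of
\[
(t-s)y^2+2suy-su^2-stv=0.
\]
For $s=t$ this gives $P_sP_s^{(-1)}=q+H-N$. For $s\ne t$ the discriminant is
$4st(u^2-(s-t)v)$, so the coefficient is
\begin{equation}\label{count}
1+\eta(st)\,\eta\bigl(u^2-(s-t)v\bigr).
\end{equation}
We shall make the $\eta$-terms cancel, as is done in the constructions of
generalized Hadamard matrices in \cite{Jun,Daw}.

Take any $e,f\in\F_q$ with $e^4=1$ and $f^2=-1$. Let
$G=H\rtimes\langle x\rangle$, where $x$ has order $4$ and
$x^{-1}(u,v)x=(eu,fv)$. This is a non-abelian group of order $4q^2$. The element
$g=f/e^2$ satisfies $g^2=-1$, and $xP_sx^{-1}=P_{gs}$. With $z,w$ as in
Lemma~\ref{fourth}, put $s_i=z-g^iw$ for $i\in\Z_4$. Then
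$s_0s_1s_2s_3=z^4-w^4$ is a nonsquare, so no $s_i$ is zero. Also $z\ne0$,
because $-w^4$ is a square.

\begin{Theorem}\label{construction}
For every prime power $q\equiv1\pmod4$ with $q>9$, the set
$R=\sum_{i\in\Z_4}P_{s_i}x^i$ is a $(4q,q,4q,4)$ RDS in $G$ with forbidden
subgroup $N$.
\end{Theorem}

\begin{proof}
We have
\[
RR^{(-1)}=\sum_{k\in\Z_4}\Bigl(\sum_{i\in\Z_4}P_{s_{i+k}}P_{g^ks_i}^{(-1)}\Bigr)x^k.
\]
For $k=0$ the inner sum is $4q+4(H-N)$. For $k\ne0$ the difference
$s_{i+k}-g^ks_i=(1-g^k)z$ is nonzero and independent of $i$. By \eqref{count},
the coefficient of $(u,v)$ in the inner sum is therefore
\[
4+\eta(g^k)\,\eta\bigl(u^2-(1-g^k)zv\bigr)\sum_{i\in\Z_4}\eta(s_i)\eta(s_{i+k}).
\]
The four signs $\eta(s_i)$ have product $-1$, so one of them differs from the
other three. It occurs in exactly two terms of the last sum, which is thus $0$.
Hence the inner sum is $4H$, and \eqref{rds} holds.
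\end{proof}

\noindent\textbf{Remark.} The sets in \cite[Theorem~2.2]{FX} are those with
$z-w=1$.

\section{Non-existence of $(2p,p,2p,2)$ RDS in arbitrary groups}

We return to the notation of Section~1, with $H\cong\Z_p^2$. The following two
lemmas will be used again in Section~4.

\begin{Lemma}\label{key}
Let $\tau$ be an automorphism of $H$, and let $\lambda,\rho$ be integers with
$p\nmid\lambda$. Suppose that $X,Y\in\Z[H]$ satisfy
\begin{equation}\label{pair}
XX^{(-1)}+YY^{(-1)}=\lambda(p-N)+\rho H,\qquad XY^\tau+YX^\tau=\rho H.
\end{equation}
Then one of $X,Y$ lies in $I^{h+1}$, and the other is congruent to $\gamma V^h$
modulo $I^{h+1}$ for some $\gamma\in\F_p^*$.
\end{Lemma}

\begin{proof}
Choose $d\le h$ as large as possible with $X,Y\in I^d$, and put $A=[X]_d$,
$B=[Y]_d$. Since $N=V^{2h}$ and $H\in I^{2h+1}$, the terms of degree $2d$ in
\eqref{pair} give the polynomial identities
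\[
A^2+B^2=\kappa V^{2d},\qquad AB^\tau+BA^\tau=0,
\]
where $\kappa=0$ if $d<h$, and $\kappa=\pm\lambda\ne0$ if $d=h$. In either case
$A$ and $B$ are not both zero.

Over $\F_{p^2}$, factor $A^2+B^2=(A+iB)(A-iB)$ with $i^2=-1$. If $\kappa=0$,
one factor vanishes. If $\kappa\ne0$, both are scalar multiples of $V^d$. So $A$
and $B$ are proportional, say $A=\alpha F$ and $B=\beta F$ with scalars
$\alpha,\beta$ and a form $F\ne0$. The second identity becomes
$2\alpha\beta FF^\tau=0$. Hence one of $A,B$ is zero, say $B$. Then
$\kappa V^{2d}=A^2\ne0$, so $d=h$, $A=\gamma V^h$ with $\gamma\ne0$, and
$Y\in I^{h+1}$.
\end{proof}

\begin{Lemma}\label{small}
Let $m\in\{1,2\}$, and let $Z\in\Z[H]$ lie in $I^{h+1}$. Suppose that, for every
non-principal character $\chi$ of $H$, the number $|\chi(Z)|^2$ is at most $2mp$
and is divisible by $m$ in $\Z[\zeta]$. Then $Z$ is an integer multiple of $H$.
\end{Lemma}

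\begin{proof}
Let $\chi$ be non-principal. By \eqref{divides}, $|\chi(Z)|^2$ is divisible by
$p\pi$, which is prime to $m$. Hence
\[
\delta=1-\frac{|\chi(Z)|^2}{mp}
\]
lies in $\Z[\zeta]$ and is congruent to $1$ modulo $\pi$. Its conjugates arise
by replacing $\chi$ with its non-principal powers, so they lie in $[-1,1]$.
Their product is a nonzero integer, so $\delta=\pm1$. The congruence forces
$\delta=1$, that is, $\chi(Z)=0$.
\end{proof}

\begin{Theorem}\label{two}
If $p$ is an odd prime, then no group of order $2p^2$ contains a $(2p,p,2p,2)$
RDS, whether or not the forbidden subgroup is normal.
\end{Theorem}

\begin{proof}
A Sylow $p$-subgroup $H$ has index $2$, so $G=H\rtimes\langle c\rangle$ for an
involution $c$. Suppose that $R=X+Yc$, with $X,Y\subseteq H$, is such an RDS. By
Lemma~\ref{sylow}, $N\le H\cong\Z_p^2$ and $|X|=|Y|=p$. The parts of \eqref{rds}
on $H$ and on $Hc$ are the equations \eqref{pair}, with $\lambda=\rho=2$ and
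$g^\tau=cg^{-1}c$.

By Lemma~\ref{key}, some $Z\in\{X,Y\}$ lies in $I^{h+1}$. Since
$\chi(N)\in\{0,p\}$, the first equation in \eqref{pair} gives
$|\chi(Z)|^2\le2p$ for non-principal $\chi$. By Lemma~\ref{small} with $m=1$,
$Z$ is a multiple of $H$. This contradicts $|Z|=p$.
\end{proof}

\section{Non-existence of $(4p,p,4p,4)$ RDS in abelian groups other than $\Z_2^2\times\Z_3^2$}

Let $G=H\times K$ be abelian, with $|H|=p^2$ and $|K|=4$, and suppose that
$R=\sum_{k\in K}R_kk$ is a $(4p,p,4p,4)$ RDS relative to $N$. By
Lemma~\ref{sylow}, $H\cong\Z_p^2$ and the $R_k$ are transversals of $N$ in $H$.
Each subgroup $L$ of order $2$ in $K$ determines two \emph{halves}
\[
X=\sum_{k\in L}R_k,\qquad Y=\sum_{k\notin L}R_k.
\]
The image of \eqref{rds} in $\Z[G/L]$ shows that they satisfy \eqref{pair} with
$\lambda=4$, $\rho=8$ and $g^\tau=g^{-1}$. Thus Lemma~\ref{key} applies to them,
and
\begin{equation}\label{moduli}
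|\chi(X\pm Y)|^2=|\chi(X)|^2+|\chi(Y)|^2=4p-4\chi(N)
\end{equation}
for every non-principal character $\chi$ of $H$. A half has coefficient sum
$2p$, so \emph{no half is an integer multiple of $H$}. Each of the next two
proofs ends by contradicting this.

\begin{Theorem}\label{klein}
For a prime $p\ge5$, the group $\Z_2^2\times\Z_p^2$ contains no $(4p,p,4p,4)$
RDS.
\end{Theorem}

\begin{proof}
Put $T=\sum_kR_k$. Lemma~\ref{key}, applied to the three choices of $L$, gives
halves $Z_1,Z_2,Z_3\in I^{h+1}$ and shows that
$T\equiv\gamma V^h\pmod{I^{h+1}}$ with $\gamma\ne0$. The half complementary to
$Z_j$ is $T-Z_j$.

\emph{Step 1: roots of unity.} Fix $j$ and $u\in\F_p$. By \eqref{moduli},
$\mu=\chi_u(T-2Z_j)/\chi_u(T)$ has modulus $1$, and
\[
2\chi_u(Z_j)=(1-\mu)\chi_u(T),\qquad |\chi_u(Z_j)|^2=p(2-\mu-\bar\mu).
\]
Since $p$ divides $|\chi_u(Z_j)|^2$ by \eqref{divides}, $\mu+\bar\mu$ is an
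algebraic integer. So is $\mu$, being a root of $t^2-(\mu+\bar\mu)t+1$. Hence
$\mu=\pm\zeta^e$. The sign is $+$, because $\pi^{h+1}$ divides $\chi_u(Z_j)$
but, by \eqref{evaluate}, does not divide $\chi_u(T)$. We thus have functions
$e_j:\F_p\to\F_p$ with
\begin{equation}\label{phase}
2\chi_u(Z_j)=\bigl(1-\zeta^{e_j(u)}\bigr)\chi_u(T).
\end{equation}

\emph{Step 2: reduction modulo $\pi^{h+2}$.} As $p\ge5$, we have $h+1<2h$. So
\eqref{evaluate} applies to both sides of \eqref{phase}, and yields
\[
2[Z_j]_{h+1}(u,1)=-\gamma\, e_j(u).
\]
Setting $V=0$ sends each transversal $R_k$ to $1+a+\dots+a^{p-1}=U^{2h}$. Hence
$U^{h+1}$ does not occur in $[Z_j]_{h+1}$, and $e_j$ is a polynomial in $u$ of
degree at most $h$.

\emph{Step 3: reduction modulo $2$.} Let $\{j,k,l\}=\{1,2,3\}$. The halves $Z_k$
and $Z_l$ have exactly one summand in common, and $Z_k-Z_l$ is congruent modulo
$2$ to $Z_j$ or to $T-Z_j$. In both cases \eqref{moduli} shows that
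$|\chi_u(Z_k-Z_l)|^2\equiv|\chi_u(Z_j)|^2\pmod2$. By \eqref{phase}, this says
that, at every $u$,
\[
\zeta^{e_k-e_l}+\zeta^{e_l-e_k}\equiv\zeta^{e_j}+\zeta^{-e_j}\pmod2.
\]
Modulo $2$, the support of $\zeta^e+\zeta^{-e}$ in the basis
$\zeta,\dots,\zeta^{p-1}$ is $\{\zeta^e,\zeta^{-e}\}$ if $e\ne0$, and is empty
if $e=0$. Therefore $e_j^2-(e_k-e_l)^2$ vanishes on $\F_p$. Its degree is at
most $2h<p$, so
\[
(e_j+e_k-e_l)(e_j-e_k+e_l)=0\quad\text{in }\F_p[u].
\]

Thus any two of the polynomials $e_1+e_2-e_3$, $e_1-e_2+e_3$ and $-e_1+e_2+e_3$
have product zero. So two of them are zero, and adding these gives $e_j=0$ for
some $j$. By \eqref{phase}, all the $\chi_u$ vanish on $Z_j$. So do their Galois
conjugates, which are all the characters that are non-principal on $N$. The
remaining non-principal characters vanish on every transversal of $N$. Hence the
half $Z_j$ is a multiple of $H$, a contradiction.
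\end{proof}

\begin{Theorem}\label{cyclic}
For an odd prime $p$, the group $\Z_4\times\Z_p^2$ contains no $(4p,p,4p,4)$
RDS.
\end{Theorem}

\begin{proof}
Let $K=\langle c\rangle$, let $X,Y$ be the halves for $L=\langle c^2\rangle$,
and let $Z$ be the one that lies in $I^{h+1}$. For a non-principal character
$\chi$ of $H$, put $r_i=\chi(R_{c^i})$. By \eqref{rds},
\[
\Bigl(\sum_{i=0}^3r_it^i\Bigr)\Bigl(\sum_{i=0}^3\bar r_it^{4-i}\Bigr)
\equiv4p-4\chi(N)\pmod{t^4-1}
\]
in $\Z[\zeta][t]$. Reduce modulo a prime ideal $Q$ dividing $2$. The product on
the left becomes divisible by $t^4-1=(t-1)^4$, so one of its factors becomes
divisible by $(t-1)^2=t^2-1$. The remainders of the two factors modulo $t^2-1$
are $\chi(X)+\chi(Y)t$ and $\overline{\chi(X)}+\overline{\chi(Y)}t$. Hence $Q$
contains $\chi(Z)$ or $\overline{\chi(Z)}$.

This holds for every such $Q$, so $2$ divides $|\chi(Z)|^2$. Also
$|\chi(Z)|^2\le4p$ by \eqref{moduli}. By Lemma~\ref{small} with $m=2$, the half
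$Z$ is a multiple of $H$, a contradiction.
\end{proof}

The remaining group is known to contain a $(12,3,12,4)$ RDS \cite{DJM}. We
verify an example for completeness.

\begin{Example}\label{three}
Let $H=\F_3^2$, $N=\{0\}\times\F_3$ and $K=\{1,k_1,k_2,k_3\}\cong\Z_2^2$. Write
$P=\{(y,y^2):y\in\F_3\}=\{g_1,g_2,g_3\}$, and put
\[
R=P^{(-1)}+P(g_1k_1+g_2k_2+g_3k_3).
\]
This is a transversal of $N$ in $H\times K$. By Fourier inversion, \eqref{rds}
follows once $|\theta(R)|^2=12$ for each character $\theta$ of $H\times K$ that
is non-principal on $N$.

A quadratic polynomial on $\F_3$ takes exactly two values. So, after
renumbering, $\theta(g_1)=\theta(g_2)=\omega$ and $\theta(g_3)=\omega'$, where
$\omega,\omega',\omega''$ are the three cube roots of unity. Then
$\theta(P)=\omega-\omega''$ has modulus $\sqrt3$, and
$\overline{\theta(P)}=-\omega'\theta(P)$. Consequently
\[
\theta(R)=\theta(P)\Bigl(\omega\bigl(\theta(k_1)+\theta(k_2)\bigr)
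+\omega'\bigl(\theta(k_3)-1\bigr)\Bigr).
\]
Since $k_3=k_1k_2$, one of the two inner brackets is $0$ and the other is
$\pm2$. Thus $|\theta(R)|^2=12$.
\end{Example}

Lemma~\ref{sylow}, Theorems~\ref{klein} and~\ref{cyclic}, and
Example~\ref{three} together give the classification.

\begin{Theorem}\label{four}
Among the abelian groups of order $4p^2$, with $p$ an odd prime, exactly one
contains a $(4p,p,4p,4)$ RDS, namely $\Z_2^2\times\Z_3^2$.
\end{Theorem}

\section{Conclusion}

An RDS is called \emph{genuinely non-abelian} when its parameters cannot be
realized in any abelian group. By Theorem~\ref{four}, the sets of
Theorem~\ref{construction} have this property whenever $q$ is prime. We have
therefore also recovered the final conclusion of \cite{FX}: a genuinely
non-abelian $(4p,p,4p,4)$ RDS exists for every prime $p\equiv1\pmod4$ with
$p>9$.

\begin{thebibliography}{99}

\bibitem{DJM} J. A. Davis, J. Jedwab, M. Mowbray, New families of semi-regular
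relative difference sets, Des. Codes Cryptogr. 13 (1998), 131--146.

\bibitem{Daw} J. E. Dawson, A construction for generalized Hadamard matrices
$GH(4q,EA(q))$, J. Statist. Plann. Inference 11 (1985), 103--110.

\bibitem{Feng} T. Feng, Relative $(pn,p,pn,n)$-difference sets with
$\gcd(p,n)=1$, J. Algebraic Combin. 29 (2009), 91--106.

\bibitem{FX} T. Feng, Q. Xiang, Semi-regular relative difference sets with large
forbidden subgroups, arXiv:0801.3394 (2008).

\bibitem{Gluck} D. Gluck, A note on permutation polynomials and finite
geometries, Discrete Math. 80 (1990), 97--100.

\bibitem{Hir92} Y. Hiramine, Planar functions and related group algebras,
J. Algebra 152 (1992), 135--145.

\bibitem{Hir10} Y. Hiramine, On abelian $(2n,n,2n,2)$-difference sets,
J. Combin. Theory Ser. A 117 (2010), 996--1003.

\bibitem{Jun} D. Jungnickel, On difference matrices, resolvable transversal
designs and generalized Hadamard matrices, Math. Z. 167 (1979), 49--60.

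\bibitem{LSZ} K. H. Leung, B. Schmidt, T. Zhang, On the nonexistence of
semi-regular relative difference sets, J. Combin. Theory Ser. A 193 (2023),
105674.

\bibitem{RS} L. R\'onyai, T. Sz\H{o}nyi, Planar functions over finite fields,
Combinatorica 9 (1989), 315--320.

\bibitem{Sch} B. Schmidt, Nonexistence of Hadamard difference sets in groups of
order $4p^2$ with $p\equiv3\pmod4$, $p\ge7$, arXiv:2610.37417 (2026).

\bibitem{Was} L. C. Washington, Introduction to Cyclotomic Fields, 2nd ed.,
Springer, New York, 1997.

\end{thebibliography}

\end{document}
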